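# Persistence and Collapse of the Color-Superconducting Gap in Dense and Cold Magnetized Quark Matter: Analytical Results with MFIR and the Medium Separation Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of the two-flavor Nambu–Jona-Lasinio model with Magnetic-Field-Independent Regularization (MFIR) and the Medium Separation Scheme (MSS) indicate that the color-superconducting gap survives at high density in strong magnetic fields. We prove this at zero temperature, keeping all Landau levels, and determine how small the gap can become. For standard parameters we confine it between 170 and 370 MeV for all $\mu\ge0.55$ GeV and $eB\le(0.55\ {\rm GeV})\mu$. As $\mu\to\infty$ it tends to a field-independent value $\Delta_\infty$. The convergence is uniform in the field exactly when $eB=o(\mu^{3/2})$, and the gap stays uniformly away from zero exactly when $eB=O(\mu^2/\ln^2\mu)$. For $eB\propto\mu^2$, between Landau thresholds, it follows a power of $\mu$ that we compute. Its minimum over all fields is $\Delta_\infty^4\mu^{-3}\exp\{3[\pi^2\ln(\mu/\Delta_\infty)]^{1/3}\}$, up to a bounded factor.

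## I. INTRODUCTION

Cold quark matter is expected to form Cooper pairs. In the two-flavor color-superconducting (2SC) phase, a rotated magnetic field penetrates the condensate and arranges the paired quarks in Landau levels. The resulting gap matters for magnetized compact stars and is usually computed in the Nambu–Jona-Lasinio (NJL) model, where it depends on the regularization.

MFIR [3–5] leaves the magnetic terms unregularized, and MSS [6] does the same for the medium terms. Azeredo *et al.* [1,2] combined the two. They found numerically that the gap persists as the chemical potential $\mu$ grows, depends little on the field, and has de Haas–van Alphen oscillations that fade at high density. The field scans of Ref. [1] end at $\mu=0.55$ GeV.

The analytical results closest to ours concern zero field. There the gap is known to saturate in the renormalization-group-consistent NJL model [7] and in the quark–meson–diquark model [8,9]. Khunjua [10] recently reduced the zero-field loop to elliptic integrals, including its MSS form. At nonzero field there are numerical studies of the oscillations [11], lowest-Landau-level formulas [12], and weak- and strong-field analyses of the QCD gap equation [13]; see Ref. [14] for a recent review. These works do not control the cutoff-independent gap across the Landau thresholds.

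Here we prove persistence for every field, give explicit bounds that extend to infinite density, and find the exact field ranges in which the gap saturates or stays bounded below. Beyond those ranges the gap never closes, but it can fall as a power of $\mu$, and we obtain the sharp law. We use three familiar ideas: resummation of Landau levels [15], Bessel-function damping of quantum oscillations by a gap [16], and the enhancement of pairing near a band edge [17].

Section II defines the model. Sections III and IV treat the magnetic and zero-field terms, and Section V establishes the structure of the gap equation. The results are stated and derived in Section VI and summarized in Section VII. Two appendices contain the integrals and uniform estimates.

## II. THE NJL MODEL

We use the zero-temperature mean-field potential of Ref. [1], with a common chemical potential $\mu>0$, current mass $m_c>0$ and couplings $G_S,G_D>0$. Let $b=eB\ge0$ be the rotated field. A Dirac species with Landau spacing $\beta$ contributes

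$$
V(M,\Delta;\beta)=\frac{\beta}{8\pi^2}\sum_{n\ge0}\alpha_n\int_0^\infty dp_z\,g,\qquad g=E^++E^-,\tag{2.1}
$$

where $\alpha_n=2-\delta_{n0}$, $E^\pm=\sqrt{(\epsilon\pm\mu)^2+\Delta^2}$ and $\epsilon^2=p_z^2+n\beta+M^2$. For $\beta=0$ this is $\int d^3p\,g/(2\pi)^3$. The four paired quarks and the two blue quarks give

$$
\Omega=\frac{(M-m_c)^2}{4G_S}+\frac{\Delta^2}{4G_D}-4V(M,\Delta;b)-V(M,0;2b)-V(M,0;0).\tag{2.2}
$$

We define $\Phi$ and $\Psi$ by

$$
\frac{\partial\Omega}{\partial\Delta^2}=-\frac{\Phi}{\pi^2},\qquad
\frac{\partial\Omega}{\partial M}=\frac{M-m_c}{2G_S}+\frac{M\Psi}{2\pi^2}.\tag{2.3}
$$

All derivatives are taken directly from the potential. The $\ln\Gamma$ terms then have the opposite sign to those printed for the paired phase in Appendix B of Ref. [1].

## III. MAGNETIC-FIELD-INDEPENDENT REGULARIZATION—MFIR

MFIR splits $V=V_0+V_B$, where $V_0$ is the zero-field term and $4\pi^2V_B=\int_0^\infty dp_z\,\mathcal Tg$. The operator $\mathcal T$ acts on the squared transverse momentum $s$:

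$$
\mathcal Tf=\frac\beta2\sum_n\alpha_nf(n\beta)-\int_0^\infty f\,ds
=\frac{\beta^2}2\int_0^\infty ds\,\{s/\beta\}\,(1-\{s/\beta\})\,f''(s).\tag{3.1}
$$

Braces denote the fractional part. The last form defines $\mathcal T$ when the sum and the integral diverge separately.

A divergent constant proportional to $\beta^2$ is dropped from $V_B$. For $\Delta>0$ the derivatives of $V_B$ converge absolutely, so the integrations below may be exchanged. They agree with the derivatives of the MFIR potential of Ref. [1], whose $\zeta'(-1,\cdot)$ terms correspond to

$$
\int_0^\infty dp_z\,\mathcal T\frac1\epsilon=\frac\beta2J\!\left(\frac{M^2}\beta\right),\qquad J(y)=\ln\Gamma(y)-(y-\tfrac12)\ln y+y-\tfrac12\ln2\pi .\tag{3.2}
$$

Introduce a frequency $\omega=\Delta\sinh\theta$, and put $W=\sqrt{\omega^2+\Delta^2}=\Delta\cosh\theta$ and $w=W+i\mu$. The factorization $[\omega^2+(E^+)^2][\omega^2+(E^-)^2]=|\epsilon^2+w^2|^2$ gives

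$$
\frac{\partial g}{\partial\Delta^2}=\frac2\pi\int_0^\infty d\theta\,{\rm Re}\frac{w}{\epsilon^2+w^2},\qquad
\frac{\partial g}{\partial M^2}=\frac2\pi\int_0^\infty d\omega\,{\rm Re}\frac1{\epsilon^2+w^2}.\tag{3.3}
$$

The $p_z$ integral and the Landau sum can now be done. With $u=(M^2+w^2)/\beta$ and principal square roots,

$$
\Phi_B\equiv4\pi^2\frac{\partial V_B}{\partial\Delta^2}\bigg|_{\beta=b}=\sqrt b\int_0^\infty d\theta\,{\rm Re}\,[w\,h(u)],\qquad
D(\beta)\equiv4\pi^2\frac{\partial V_B}{\partial M^2}=\sqrt\beta\int_0^\infty d\omega\,{\rm Re}\,h(u),\tag{3.4}
$$

where $h(u)=\zeta(\frac12,u)-\frac12u^{-1/2}+2u^{1/2}$ and $\zeta$ is the Hurwitz function.

We need two properties of $h$. First, for ${\rm Re}\,u>0$,

$$
h(u)=\frac1{\sqrt\pi}\int_0^\infty\frac{dt}{\sqrt t}\,e^{-ut}\sum_{j\ge1}\frac{2t}{t^2+4\pi^2j^2}.
$$

Rotate the contour to $\arg t=-\frac12\arg u$. On it the sum is at most $|t|/12$ in modulus, and ${\rm Re}\,(ut)\ge|ut|/\sqrt2$. Hence

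$$
|h(u)|\le\frac{2^{3/4}}{24}|u|^{-3/2}<\frac1{14}|u|^{-3/2}\qquad({\rm Re}\,u\ge0).\tag{3.5}
$$

Second, Hurwitz's formula [18] states that $\zeta(\frac12,u)-i\zeta(\frac12,1-u)=(1-i)\sum_{k\ge1}k^{-1/2}e^{2\pi iku}$ for ${\rm Im}\,u>0$. Equivalently,

$$
h(u)=i\,h(-u)+(1-i)\sum_{k\ge1}\frac{e^{2\pi iku}}{\sqrt k}.\tag{3.6}
$$

For $M\le\mu/2$ we have $|M^2+w^2|\ge\frac34|w|^2$, so these two properties imply

$$
\sqrt\beta\,|h(u)|\le\frac{\beta^2}{9|w|^3}+\sqrt{2\beta}\sum_{k\ge1}\frac{e^{-4\pi k\mu W/\beta}}{\sqrt k}.\tag{3.7}
$$

Since $W\ge\omega$, integration gives

$$
|D(\beta)|\le\frac{\beta^2}{9\mu^2}+0.3\,\frac{\beta^{3/2}}\mu .\tag{3.8}
$$

The same majorant shows, by dominated convergence, that $D$ is continuous down to $\Delta=0$, $M=0$ and $\beta=0$.

## IV. MEDIUM SEPARATION SCHEME—MSS

Let $I^P_{\rm quad}$ and $I^P_{\log}$ be the integrals $\int d^3p/(2\pi)^3$ of $(p^2+M_0^2)^{-1/2}$ and $(p^2+M_0^2)^{-3/2}$ over $p<P$, where $M_0$ is the vacuum mass. Put $\bar M=M^2+\Delta^2-M_0^2$. Up to a constant, the MSS prescription [1] with cutoff $\Lambda$ is

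$$
V_0=\lim_{P\to\infty}\left[\int_{p<P}\frac{d^3p}{(2\pi)^3}\,g-\bar M\,(I^P_{\rm quad}-I^\Lambda_{\rm quad})+\Big(\frac{\bar M^2}4-\mu^2\Delta^2\Big)(I^P_{\log}-I^\Lambda_{\log})\right].\tag{4.1}
$$

With $\ell=2\pi^2I^\Lambda_{\log}$, define

$$
\Delta_\infty=M_0e^{\ell-1/2},\qquad
\kappa_0=M_0^2(\ell+\tfrac12)+4\pi^2I^\Lambda_{\rm quad},\qquad
\kappa=\kappa_0-\frac{\pi^2}{4G_D}.\tag{4.2}
$$

Combining the zero-field integrals of Appendix A with Eq. (3.4) gives the exact expression

$$
\Phi=\underbrace{(2\mu^2-\Delta^2-M^2)\ln\frac{\Delta_\infty}\Delta-\Delta^2-\frac{M^2}2+\kappa}_{\Phi_{\rm el}}+R+\Phi_B,\qquad
R=\int_0^\infty d\theta\,{\rm Re}\big(\sqrt{M^2+w^2}-w\big)^2.\tag{4.3}
$$

For $M,\Delta\le\mu$, Appendix A also gives

$$
\Psi\ge6\mu^2-6\kappa_0+4\Delta^2\Big(1+\ln\frac{\Delta_\infty}\Delta\Big)-6M^2\Big(\ln\frac{2\mu}{\Delta_\infty}+\frac12\Big)-4D(b)-D(2b)\big|_{\Delta=0}.\tag{4.4}
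$$

The integrand of $R$ is bounded by $M^4/|w|^2$, and $\int_0^\infty d\theta\,|w|^{-2}\le\mu^{-2}\,{\rm arcsinh}(\mu/\Delta)$. In the oscillating part of Eq. (3.7) we use $|w|\le(\mu+\Delta)\cosh\theta$ and the Bessel-function inequality $K_1(ky)\le e^{-(k-1)y}K_1(y)$. For $M\le\mu/2$ the result is

$$
|\Phi-\Phi_{\rm el}|\le\mathcal E\equiv\frac{M^4+b^2/9}{\mu^2}\,{\rm arcsinh}\frac\mu\Delta+\sqrt{2b}\,(\mu+\Delta)\frac{K_1(2\pi a)}{1-e^{-2\pi a}},\qquad a=\frac{2\mu\Delta}b.\tag{4.5}
$$

## V. STRUCTURE OF THE GAP EQUATION

The subtractions in $\Phi$ are at most linear in $\Delta^2$. They therefore drop out of

$$
\frac{\partial^2\Phi}{\partial(\Delta^2)^2}=\frac{3b}{16}\sum_n\alpha_n\int_0^\infty dp_z\left[(E^+)^{-5}+(E^-)^{-5}\right]>0,\tag{5.1}
$$

and out of its continuum version at $b=0$. Thus $\Phi$ is strictly convex in $\Delta^2$.

If $M<\mu$, the lowest Landau level (or the continuum) crosses the Fermi surface. Then Eq. (5.1) exceeds a positive multiple of $\Delta^{-4}$ at small $\Delta$, and two integrations give $\Phi\to+\infty$ as $\Delta\to0$. This is the Cooper instability: *for any field and coupling, no state with $M<\mu$ and $\Delta=0$ is a local minimum of Eq. (2.2).*

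Let $\bar\Delta(\mu,b,M)>0$ be the first zero of $\Phi$, with $\bar\Delta=\infty$ if there is none. Convexity has two consequences.

- Every local minimum of $\Omega$ with $M<\mu$ has $\Delta=\bar\Delta$. A second zero is a maximum in the $\Delta$ direction.
- If $\Phi(\Delta_1)>0>\Phi(\Delta_2)$ with $\Delta_1<\Delta_2$, then $\Delta_1<\bar\Delta<\Delta_2$.

At large $\Delta$, Eq. (4.3) behaves as $\Delta^2\ln\Delta$. So $\Omega$ is unbounded below, as is usual for a renormalized fermion loop, and its states must be understood as local minima.

## VI. ANALYTICAL RESULTS

### A. Explicit bounds

Take the parameters of Ref. [1]: $\Lambda=660$ MeV, $G_S=4.75$ GeV$^{-2}$, $m_c=4.99$ MeV, $M_0=302$ MeV and $0.75\le G_D/G_S\le1.5$. In GeV units, Eq. (4.2) gives $\Delta_\infty\simeq0.3386$, $\kappa_0\simeq0.4417$ and $-0.251<\kappa<0.096$.

**Result 1.** *Let $\mu\ge\mu_1=0.55$ GeV and $0\le b\le\mu_1\mu$. Then $\Omega$ has a local minimum with $0<M<100$ MeV, and every local minimum with $M\le100$ MeV satisfies*

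$$
170\ {\rm MeV}<\Delta<370\ {\rm MeV}.
$$

To see this, note that $\mathcal E/\mu^2$ increases with $b$ and $M$, and decreases with $\mu$ along $b=\mu_1\mu$. Its worst case is therefore $\mu=\mu_1$, $b=\mu_1^2$, $M=0.1$. At both ends of the claimed interval, $\Phi_{\rm el}/\mu^2$ equals $2\ln(\Delta_\infty/\Delta)$ minus a positive constant over $\mu^2$. Substitution gives, throughout the range,

| $\Delta$ (GeV) | $\Phi_{\rm el}/\mu^2$ | $\mathcal E/\mu^2$ |
|---|---|---|
| 0.17 | $>0.34$ | $<0.25$ |
| 0.37 | $<-0.17$ | $<0.14$ |

Hence $\Phi$ changes sign, and Section V locates $\bar\Delta$.

For existence, $b\le\mu^2$ and Eq. (3.8) give $4|D(b)|+|D(2b)|<3\mu^2$. At $M=0.1$ and $\Delta\le0.37$, Eq. (4.4) then yields

$$
\frac{2\pi^2}M\frac{\partial\Omega}{\partial M}\ge1.974+3\mu^2-2.651-0.06\Big(\ln\frac{2\mu}{\Delta_\infty}+\frac12\Big)>0.12 .
$$

At $M=0$ we have $\partial_M\Omega=-m_c/2G_S<0$. The minimum of $\Omega$ on $[0,0.1]\times[0.17,0.37]$ is therefore interior, which proves Result 1.

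### B. The high-density limit

Now let the parameters be arbitrary and fix any mass $M_*>m_c$. Put $L=\ln(\mu/\Delta_\infty)$. We write $A\asymp A'$ if $A/A'$ stays between two positive constants. The ratio of the Landau density of states to its zero-field value is

$$
\rho(x)=\frac1{4\sqrt x}\sum_{0\le n<x}\frac{\alpha_n}{\sqrt{x-n}}.\tag{6.1}
$$

**Result 2.** *The following hold as $\mu\to\infty$. Parts (b)–(e) are uniform in $0\le M\le M_*$, so they apply to every local minimum with such a mass.*

**(a) Existence.** *For every $0\le b\le4\pi\mu^2$, $\Omega$ has a local minimum with $0<M=O(\mu^{-2})$ and $0<\Delta<\mu/L$.*

**(b) Saturation.** *$\bar\Delta\to\Delta_\infty$ uniformly on $0\le b\le b_{\max}(\mu)$ if and only if $b_{\max}=o(\mu^{3/2})$. At fixed $b$,*

$$
\ln\frac{\bar\Delta}{\Delta_\infty}=\frac{\kappa-\Delta_\infty^2-M^2/2}{2\mu^2}+O\!\left(\frac L{\mu^4}\right).\tag{6.2}
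$$

**(c) Onset of suppression.** *For fixed $\lambda>0$,*

$$
\inf_{b\le\lambda^2\mu^2/L^2}\bar\Delta\ \longrightarrow\ \Delta_\infty\,e^{\lambda\zeta(1/2)/2},\qquad\zeta(\tfrac12)=-1.4603\ldots\tag{6.3}
$$

*Consequently, $\bar\Delta$ is bounded away from zero on $0\le b\le b_{\max}(\mu)$ if and only if $b_{\max}=O(\mu^2/L^2)$.*

**(d) Power laws.** *For $b=\mu^2/x_0$, with $x_0>0$ fixed and not an integer,*

$$
\bar\Delta\asymp\mu\,(\Delta_\infty/\mu)^{1/\rho(x_0)}.\tag{6.4}
$$

**(e) Minimum over all fields.**

$$
\inf_{b\ge0}\bar\Delta\asymp\frac{\Delta_\infty^4}{\mu^3}\exp\!\big[3(\pi^2L)^{1/3}\big].\tag{6.5}
$$

*This order is attained at $\mu^2/b=1-(\pi/8L)^{2/3}$, where the minimum in (a) exists.*

For example, $b=2\mu^2$ gives $\bar\Delta\asymp\Delta_\infty^2/\mu$. Equation (6.4) is a BCS law with effective coupling $\rho/L$. The ratio $\rho$ falls to $1/4$ just before the first excited Landau level opens, which explains the power $\mu^{-3}$. Virtual pairing in that level supplies the exponential in Eq. (6.5).

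### C. Derivation of Result 2

Set $Y=\ln(\mu/\Delta)$, $x=(\mu^2-M^2)/b$ and $\ln_+=\max(\ln,0)$. For $\Delta\le\mu/L$, Eqs. (4.3) and (4.5) give

$$
\Phi-\Phi_B=\mu^2\left[2(Y-L)+O(1/L+Y/\mu^2)\right].
$$

This also settles the case $b=0$. For $b>0$ we add the estimates of Appendix B.

For $x\ge\frac12$, choose an integer $N\ge1$ with $\delta=N-x\in[-\frac12,\frac12]$. Then

$$
\frac\Phi{\mu^2}=2(Y-L)+\frac{\sqrt b}\mu\Big[z\ln_+\frac1a+\tau+O(1)\Big]+O\Big(\frac1L+\frac Y{\mu^2}\Big),\tag{6.6}
$$

where

$$
z=\zeta(\tfrac12,1-\delta)-h(x),\qquad\tau=\int_0^\infty\frac{dk}{\sqrt{(k^2+\delta)^2+a^2}}.
$$

For $x\le\frac12$,

$$
\Phi=\frac b2\big[1+O(\mu^{-2})\big]\ln\frac{\sqrt b}\Delta-2\mu^2L+O(b).\tag{6.7}
$$

The error constants do not depend on $b$ or $\Delta$, even at the thresholds. Appendix B also shows that

$$
0<\tau\le Ca^{-1/2},\qquad\frac\pi{2\sqrt{\delta+a}}\le\tau\le\frac\pi{2\sqrt\delta}\quad(\delta\ge0),\tag{6.8}
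$$

$$
z\ln_+\frac1a+\tau\ge-[c_\delta+h(x)]\ln_+\frac1a-O(1),\qquad
c_\delta=\begin{cases}|\zeta(\frac12)|,&\delta>0,\\1.353,&\delta\le0.\end{cases}\tag{6.9}
$$

**Size of the root.** For $b=O(\mu^2)$ and $\Delta=\mu/L$, Eqs. (6.6)–(6.8) give $\Phi/\mu^2=-2L+O(\sqrt L)<0$. Hence $\bar\Delta<\mu/L$ for such fields. For any field, consider a root with $\Delta\le\mu/L$. There are three cases.

- If $x\le\frac12$, Eq. (6.7) gives $Y\le2L+O(1)$.
- If $x\ge1$, Eq. (3.5) gives $(c_\delta+h(x))/\sqrt x<1.43$; treat $x\le\frac32$, where $\delta\le0$, and $x\ge\frac32$ separately. Since $\sqrt b/\mu\le x^{-1/2}$ and $\ln_+(1/a)\le Y$, Eqs. (6.6) and (6.9) give $Y\le3.6L$.
- If $\frac12\le x<1$, then $N=1$, $z=1/(2\sqrt x)-2\sqrt x$ and $\ln_+(1/a)=Y+O(1)$. As $\tau>0$, we first get $Y\le4L+O(1)$, and then

$$
Y=4(1-\delta)L-2\sqrt{1-\delta}\;\tau+O(1).\tag{6.10}
$$

In all cases $Y=O(L)$, so the $Y/\mu^2$ errors are negligible.

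**Part (a).** At $\Delta=0$, $\partial g/\partial M^2$ equals $1/\epsilon$ for $\epsilon>\mu$ and vanishes for $\epsilon<\mu$. Subtracting the occupied states from Eq. (3.2) and letting $M\to0$ gives

$$
D(\beta)\big|_{M=\Delta=0}=\mu^2-\frac\beta4\ln\frac{8\pi\mu^2}\beta-\beta\sum_{1\le n<\mu^2/\beta}{\rm arccosh}\frac\mu{\sqrt{n\beta}} .
$$

This is at most $\mu^2$ for $\beta\le8\pi\mu^2$. By Section III, $D/\mu^2$ is uniformly continuous in $(\beta/\mu^2,M/\mu,\Delta/\mu)$ on $[0,8\pi]\times[0,\frac12]\times[0,1]$. Equation (4.4) therefore gives $\Psi\ge[1-o(1)]\mu^2$ on the rectangle $[0,M_*]\times[0,\mu/L]$.

Thus $\partial_M\Omega$ is negative at $M=0$ and positive at $M=M_*$. Also, $\Phi$ is positive near $\Delta=0$ and negative at $\Delta=\mu/L$. The minimum on the rectangle is interior, and it satisfies

$$
M=\frac{m_c}{1+G_S\Psi/\pi^2}=O(\mu^{-2}).\tag{6.11}
$$

**Part (b).** Evaluate Eq. (6.6) at $\Delta=\Delta_\infty e^{\sigma}$ with $\sigma$ fixed. Using $\ln_+(1/a)\le2a^{-1/2}$ and Eq. (6.8),

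$$
\Phi/\mu^2=-2\sigma+O\big(\sqrt b/\mu+b/\mu^{3/2}\big)+o(1).
$$

If $b_{\max}=o(\mu^{3/2})$, small values of $\sigma$ of both signs bracket $\bar\Delta$ and prove uniform convergence.

Conversely, suppose that $b_{\max}\ge2c\mu^{3/2}$ along a sequence, with $c>0$. Choose $b=\mu^2/N$ with $N=\lfloor\sqrt\mu/c\rfloor$. Then $0\le\delta=M^2/b=o(a)$, and Eq. (6.8) gives

$$
\Phi/\mu^2\ge-2\sigma+\frac{\pi c}{2\sqrt{2\Delta}}-o(1).
$$

This is positive for some fixed $\sigma>0$, so $\bar\Delta>\Delta_\infty e^\sigma$ along the sequence.

At fixed $b$, Eq. (4.5) gives $\Phi_{\rm el}=O(L/\mu^2)$ at the root. Solving for the logarithm yields Eq. (6.2).

**Part (c).** For $b\le\lambda^2\mu^2/L^2$, $h(x)\to0$ uniformly. At the root, Eqs. (6.6) and (6.9) give

$$
2(Y-L)\le\lambda\big[|\zeta(\tfrac12)|+o(1)\big]\,Y/L+o(1).
$$

Since $Y=O(L)$, it follows first that $Y\le L+O(1)$, and then that $Y-L\le\lambda|\zeta(\frac12)|/2+o(1)$.

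For the reverse bound, fix $\delta_0\in(0,\frac12)$. Take $b=\mu^2/(N-\delta_0)$, with $N$ the least integer that puts $b$ in the allowed range. Then $L\sqrt b/\mu\to\lambda$, $\delta\to\delta_0$ and $\tau=O(1)$. Equation (6.6) gives $Y=L+O(1)$, and so $\ln(1/a)=L+O(\ln L)$. Therefore $Y-L\to-\lambda\zeta(\frac12,1-\delta_0)/2$. Letting $\delta_0\to0$ proves Eq. (6.3). The criterion on $b_{\max}$ follows because $\lambda$ is arbitrary.

**Part (d).** Here $x=x_0+O(\mu^{-2})$. For $x_0>\frac12$, insert Eq. (B3) into Eq. (6.6) to obtain $\Phi/\mu^2=2\rho(x_0)Y-2L+O(1)$. For $x_0\le\frac12$, Eq. (6.7) gives the same formula, since $\rho=1/(4x_0)$. Hence $Y=L/\rho(x_0)+O(1)$, which is Eq. (6.4).

**Part (e).** By the three cases above, $Y$ can exceed $3.6L$ only when $\frac12\le x<1$. If it does, $a=O(e^{-3L})$. With $\delta'=\delta+a$, Eqs. (6.8) and (6.10) give

$$
Y\le4L-\Big(4L\delta'+\frac\pi{\sqrt{\delta'}}\Big)+O(1)\le4L-3(\pi^2L)^{1/3}+O(1).
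$$

The second step is the arithmetic–geometric mean inequality for $4L\delta'$ and two copies of $\pi/(2\sqrt{\delta'})$.

At the field stated in (e), $\delta=(\pi/8L)^{2/3}+O(\mu^{-2})$. The upper bound on $\tau$ in Eq. (6.8) then gives

$$
Y\ge4L-4L\delta-\frac\pi{\sqrt\delta}-O(1)=4L-3(\pi^2L)^{1/3}-O(1).
$$

Since $\bar\Delta=\mu e^{-Y}$, this proves Eq. (6.5).

### D. Comparison with the normal phase

Reference [1] describes the unpaired phase with the ordinary electric charges instead of the rotated ones. At fixed $b$ this does not affect the high-density conclusion.

Equations (B1) and (6.8) give $\Phi_B=O(\mu+\sqrt{\mu/\Delta})$. Integrating Eq. (4.3) over $\Delta^2$ then yields

$$
\Omega(M,\bar\Delta)-\Omega(M,0)=-\mu^2\Delta_\infty^2/\pi^2+O(\mu).\tag{6.12}
$$

For an unpaired species, $2\pi^2\partial_\mu V_B=\mathcal T(\mu^2-M^2-s)_+^{1/2}$. This trapezoidal error is $O(\beta^{3/2})$ uniformly in $\mu$. Changing the charges therefore shifts $\Omega(M,0)$ by only $O(\mu)$. At large $\mu$, the paired state lies below the normal states with $M\le M_*$ in either description.

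## VII. SUMMARY AND OUTLOOK

We have proved the persistence of the 2SC gap in the MSS + MFIR scheme and determined its sharp limits. At every fixed field the gap tends to $\Delta_\infty$, about 339 MeV for the parameters of Ref. [1]. The field independence observed there holds asymptotically for $eB\ll\mu^{3/2}\Delta_\infty^{1/2}$. Peaks at the Landau thresholds appear at that scale, and dips between them appear at $eB\sim\mu^2/L^2$. The deepest dip is given by Eq. (6.5).

Equations (6.3)–(6.5) are not specific to MSS. Adding finite multiples of $\Delta^2$, $\mu^2\Delta^2$, $\Delta^4$ and $M^2\Delta^2$ to $\Omega$ preserves Eqs. (5.1), (6.6) and (6.7), with a shifted $\Delta_\infty$. At bounded quark mass, the same laws therefore hold for the one-loop quark–meson–diquark potential with this magnetic term.

These results concern homogeneous mean fields with equal chemical potentials and no neutrality constraints. We have not computed the density at which the asymptotic estimates become accurate. The regime $\mu\gg\Lambda$ tests the regularization and is not a controlled approximation to QCD. In particular, Eq. (6.11) explains the drop of $M$ below $m_c$ reported in Ref. [1] and shows that $M$ stays positive. A natural next step is to impose neutrality, since a mismatch of Fermi surfaces would compete most effectively with pairing in the dips.

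## Appendix A: Zero-field integrals

Put $S=M^2+\Delta^2$ and $\ell_P=\ln(2P/\Delta_\infty)-\frac32$. Up to terms that vanish as $P\to\infty$,

$$
2\pi^2(I^P_{\log}-I^\Lambda_{\log})=\ell_P,\qquad4\pi^2(I^P_{\rm quad}-I^\Lambda_{\rm quad})=P^2-\kappa_0-M_0^2\ell_P .
$$

Apart from a constant, Eq. (4.1) becomes

$$
4\pi^2V_0=\lim_{P\to\infty}\Big[2\int_0^Pp^2g\,dp-S(P^2-\kappa_0)+\big(\tfrac12S^2-2\mu^2\Delta^2\big)\ell_P\Big].\tag{A1}
$$

For any function $f(\epsilon)$, integration by parts gives

$$
2\,\partial_{M^2}\int_0^Pp^2f\,dp=Pf\big|_{p=P}-\int_0^Pf\,dp.\tag{A2}
$$

Let $F=1/E^++1/E^-=2\partial_{\Delta^2}g$. At $M=0$ the two branches combine into one integral over $-P<p<P$. Up to vanishing terms,

$$
\begin{aligned}
\int_0^Pp^2F\,dp&=P^2-3\mu^2+\tfrac12\Delta^2+(2\mu^2-\Delta^2)\ln\frac{2P}\Delta,\\
\int_0^PF\,dp&=2\ln\frac{2P}\Delta,\\
\int_0^Pg\,dp&=P^2+\mu^2+\tfrac12\Delta^2+\Delta^2\ln\frac{2P}\Delta .
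\end{aligned}
$$

With Eqs. (A1) and (A2), these give $\Phi-\Phi_B=\Phi_{\rm el}$ through first order in $M^2$. By Eqs. (A2) and (3.3), the second $M^2$ derivative of $\Phi-\Phi_B$ is $\frac12\int_0^\infty d\theta\,{\rm Re}[w(M^2+w^2)^{-3/2}]$, which equals $\partial^2_{M^2}R$. Both $R$ and $\partial_{M^2}R$ vanish at $M=0$, so Eq. (4.3) follows.

For the mass equation, take $f=g$ and then $f=g'(\epsilon)/2\epsilon$ in Eq. (A2):

$$
4\pi^2\partial_{M^2}V_0\big|_{M=0}=\kappa_0-\mu^2-\Delta^2\Big(1+\ln\frac{\Delta_\infty}\Delta\Big),\qquad
4\pi^2\partial^2_{M^2}V_0=\lim_{P\to\infty}\Big[1+\ell_P-\int_0^P\frac{g'}{2\epsilon}\,dp\Big].
$$

We have $g'\ge0$ and $dp\ge d\epsilon$. For $\epsilon>\mu\ge\Delta$ we also have $g'/2\ge(\epsilon-\mu)/E^-\ge(\epsilon-\mu)/\epsilon$. For $M\le\mu$, the last integral is therefore at least $\ln(P/\mu)-1$, and

$$
4\pi^2\partial^2_{M^2}V_0\le\ln(2\mu/\Delta_\infty)+\tfrac12 .
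$$

Integrating in $M^2$ and summing over the six species gives Eq. (4.4). The case $\Delta=0$ follows by continuity.

## Appendix B: Uniform estimates of the magnetic term

### 1. The range $x\ge1/2$

We show that, for $M\le\mu/2$,

$$
\Phi_B=\mu\sqrt b\,\big[z\ln_+(1/a)+\tau+O(1)\big],\tag{B1}
$$

with an absolute error constant. Put $t=2\mu W/b=a\cosh\theta$. Since $b\le2\mu^2$, we have $W\le\mu t$ and $W^2/b\le t^2/2$. Let $\theta_0\ge0$ be the least $\theta$ with $t\ge\frac15$. Then $\theta_0=\ln_+(1/a)+O(1)$.

For $\theta>\theta_0$ we have $t\ge\frac15\cosh(\theta-\theta_0)$. By Eq. (3.7), this region contributes at most

$$
C\,b^2\mu^{-2}\,{\rm arcsinh}(10\mu^2/b)+C\mu\sqrt b=O(\mu\sqrt b).
$$

For $\theta<\theta_0$, set $v=u+N=\delta+it+W^2/b$, so that $|v|<0.8$. Equation (3.6) and the periodicity of its series give

$$
h(u)=v^{-1/2}+r(v),\qquad r(v)=\zeta(\tfrac12,1+v)-i\zeta(\tfrac12,1-v)+i\,h(N-v).
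$$

By Eq. (3.5), $r$ is analytic and bounded on $|v|\le0.9$, uniformly in $N\ge1$. Thus $r(v)=r(\delta)+O(t)$, and ${\rm Re}[i\,r(\delta)]=z$. Because ${\rm Im}\,v=t$, we also have $v^{-1/2}=(\delta+it)^{-1/2}+O(\sqrt t)$. With $w=i\mu+O(\mu t)$, this yields

$$
{\rm Re}[w\,h(u)]=\mu\Big\{z+{\rm Re}\big[i(\delta+it)^{-1/2}\big]+O(\sqrt t)\Big\}.
$$

The error integrates to $O(1)$ over $\theta<\theta_0$. The middle term is bounded by $t^{-1/2}$, so extending its integral to infinity also costs $O(1)$. Finally, integrating

$$
\frac1{\sqrt{(k^2+\delta)^2+a^2}}=\frac2\pi\int_0^\infty d\theta\,{\rm Re}\frac i{k^2+\delta+it}
$$

over $k$ gives

$$
\tau=\int_0^\infty d\theta\,{\rm Re}\big[i(\delta+it)^{-1/2}\big].\tag{B2}
$$

This proves Eq. (B1).

The bound $\tau\le Ca^{-1/2}$ follows from Eq. (B2). For $\delta\ge0$, the square root in the definition of $\tau$ lies between $k^2+\delta$ and $k^2+\delta+a$. This completes Eq. (6.8).

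For $\delta\le0$, keep only the interval $0\le k^2+\delta\le\frac1{16}$, on which $k\le\frac34$. It gives

$$
\tau\ge\tfrac23\,{\rm arcsinh}\frac1{16a}\ge\tfrac23\ln_+\frac1a-O(1).
$$

Equation (6.9) follows because $\zeta(\frac12,q)$ decreases with $q$, and $\zeta(\frac12,\frac32)+\frac23=(\sqrt2-1)\zeta(\frac12)-\sqrt2+\frac23>-1.353$.

If $x$ stays away from the integers and $a\to0$, the integrand of Eq. (B2) equals its value at $t=0^+$ plus $O(t)$. By the definition of $h$,

$$
z+{\rm Re}\big[i(\delta+i0)^{-1/2}\big]=-{\rm Im}\,h(-x+i0)=2\sqrt x\,[\rho(x)-1].
$$

Therefore

$$
z\ln(1/a)+\tau=2\sqrt x\,[\rho(x)-1]\ln(1/a)+O(1).\tag{B3}
$$

### 2. The range $x\le1/2$

Take $\mu$ large, $M\le M_*$ and $\Delta\le\mu/L$, so that $\sqrt b>\mu$. Split the integral at $W_0=\sqrt b/10$.

For $W>W_0$ we have $|h(u)|\le C|u|^{-3/2}$. If ${\rm Re}\,u\ge0$, this is Eq. (3.5). Otherwise $W<\mu$, so $|u|$ is bounded and ${\rm Im}\,u\ge1/50$, and Eq. (3.6) applies. This region contributes $O(b^2)\int d\theta/W^2=O(b)$.

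For $W<W_0$ we have $|u|<0.75$. Write $h=\frac12u^{-1/2}+2u^{1/2}+\zeta(\frac12,1+u)$. The last term is analytic and real on the real axis, so its imaginary part is $O(\mu W/b)$. Using $\sqrt{M^2+w^2}=w\,[1+O(M^2/|w|^2)]$, we find

$$
\sqrt b\,{\rm Re}[w\,h(u)]=\frac b2\big[1+O(\mu^{-2})\big]-2\mu^2+O(\sqrt b\,W).
$$

The $\theta$ interval has length $\ln(\sqrt b/\Delta)+O(1)$, and the last error integrates to $O(b)$. Since $\mu^2\ln(\sqrt b/\mu)=O(b)$,

$$
\Phi_B=\frac b2\big[1+O(\mu^{-2})\big]\ln\frac{\sqrt b}\Delta-2\mu^2Y+O(b).
$$

Adding the zero-field part gives Eq. (6.7).
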